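# Clustering and analyticity for one-dimensional quantum jellium with an arbitrary background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducatez proved decay of correlations and analyticity of the free energy for one-dimensional quantum jellium when the charges and the background are nearly constant. We remove this restriction at every positive temperature. The background may be any positive measure with bounded charge per unit length, so point nuclei and arbitrarily long empty regions are allowed. We also prove a mixing estimate for backgrounds with no such bound. It gives almost sure exponential clustering for every stationary ergodic background of finite positive intensity. The results also improve the known classical theorems.

## 1. Model and results

### 1.1 The model

Let $\Lambda=(\lambda_-,\lambda_+)$ be an interval, possibly unbounded, of length at least $2\ell>0$. It contains $N$ particles of charges $-q_1,\dots,-q_N$, where $0<q\le q_i\le Q$. Put $S_0=0$ and $S_k=q_1+\dots+q_k$. The background is a positive measure $\rho$ of mass $S_N$ with compact support in $\overline\Lambda$. On the chamber $\mathcal W=\{\lambda_-<x_1<\dots<x_N<\lambda_+\}$ the energy is

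$$E(x)=-\sum_{i<j}q_iq_j|x_i-x_j|+\sum_iq_i\int|x_i-y|\,\rho(dy)-\frac12\iint|y-y'|\,\rho(dy)\rho(dy').$$

- In the **classical model**, $\mathcal Z_N=\int_{\mathcal W}e^{-\beta E}$, and the positions have density $e^{-\beta E}/\mathcal Z_N$.
- In the **quantum model**, $H=-\frac12\Delta+E$ on $\mathcal W$ with Dirichlet conditions, $\mathcal Z_N=\operatorname{Tr}e^{-\beta H}$, and the positions have density $e^{-\beta H}(x,x)/\mathcal Z_N$. This is the model of [D, Proposition 8]. For equal charges it describes spinless fermions.

The free energy is $f_N=-(\beta N)^{-1}\log\mathcal Z_N$. For $I=\{i_1<\dots<i_k\}$, let $p_I$ be the density of $(x_i)_{i\in I}$. The truncated marginal is the following sum over set partitions $\pi$ of $I$:

$$p_I^T=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{A\in\pi}p_A. \tag{1}$$

### 1.2 Previous results

For a constant background, the classical model was analysed by Baxter [B] and Kunz [K]. Brascamp and Lieb [BL] proved quantum crystallization at low density. Jansen and Jung [JJ] treated all densities, using a transfer operator on Brownian loops.

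For inhomogeneous backgrounds, the best results I know are those of Ducatez [D, Theorems 4–6 and 9–11]. They are the bounds

$$\Big|p_I-\prod_{i\in I}p_{\{i\}}\Big|\le C_k\kappa^{\min_a(i_{a+1}-i_a)},\qquad |p_I^T|\le C_k\kappa^{\max_a(i_{a+1}-i_a)},$$

together with uniform bounds on the derivatives of $f_N$ and analyticity of its limits. In the classical case, $\rho$ must have a density bounded above and bounded away from zero. In the quantum case, **the density and the charges must also be within a factor $1\pm\epsilon$ of constants**, for a small $\epsilon$ depending on $\beta$.

The later work I recall concerns other questions, such as large deviations in quasi-one-dimensional quantum jellium [HJJ] and classical edge statistics [CGJ]. See also the survey [L]. I know of no result removing the smallness assumption, although I could not search the literature.

### 1.3 New results

Fix $M>0$ and $0<\beta_-<\beta_+<\infty$. Unless stated otherwise, $\beta\in[\beta_-,\beta_+]$, and the constants $C,c,r>0$ and $\kappa\in(0,1)$ depend only on $q,Q,\ell,M,\beta_\pm$. The following results hold for **both** models.

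**Theorem 1.** *Assume that*

$$\rho([x,x+2])\le M\quad\text{for all }x\in\mathbb R. \tag{U}$$

**(a)** *For $I=\{i_1<\dots<i_k\}$ with $k\ge2$, in both the $L^\infty$ and the $L^1$ norm,*

$$\Big\|p_I-\prod_{i\in I}p_{\{i\}}\Big\|\le C^k\kappa^{\min_a(i_{a+1}-i_a)},\qquad \|p_I^T\|\le C^kk!\,\kappa^{\,i_k-i_1}.$$

**(b)** *$\mathcal Z_N$ has no complex zeros within distance $r$ of $[\beta_-,\beta_+]$. With $d=\operatorname{diam}\operatorname{supp}\rho$,*

$$|f_N^{(k)}(\beta)|\le C^kk!\,\log(2+d/N)\qquad(k\ge1).$$

*If, along a sequence of systems with the same $q,Q,\ell,M$, the functions $f_N$ have a finite pointwise limit on some open interval, then they converge on all of $(0,\infty)$ to a real-analytic function.*

**(c)** *Let $\Sigma=\sum_ih_i(x_i)$ with measurable $h_i:\mathbb R\to[-1,1]$, and suppose $\sigma^2=\operatorname{Var}\Sigma>0$. The Kolmogorov distance between $(\Sigma-\mathbb E\Sigma)/\sigma$ and a standard Gaussian is at most $CN/\sigma^3$.*

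The classical hypotheses of [D] imply (U), a lower bound on $|\Lambda|$, and an upper bound on $d/N$. Thus Theorem 1 contains the six theorems quoted above. It removes the quantum smallness assumption, the lower bound on $\rho$, and the existence of a density. It also replaces the largest gap in $I$ by the diameter of $I$, at a rate independent of $k$.

The next theorem does not assume (U). Choose points $b_0\le\dots\le b_N$ in the convex hull of $\operatorname{supp}\rho$ such that

$$\rho((-\infty,b_k))\le S_k\le\rho((-\infty,b_k]).$$

Call $k$ **regular** if $\rho([b_k-t,b_k+t])\le M(1+t)$ for all $t\ge0$. Under (U), every index is regular. Let $G(i,j)$ be the number of regular $k$ with $i\le k<j$. Let $\operatorname{dep}(i,j)$ be the total variation distance between the joint law of $(x_l)_{l\le i}$ and $(x_l)_{l\ge j}$ and the product of their laws.

**Theorem 2.** *For every background and all $i<j$, we have $\operatorname{dep}(i,j)\le C\kappa^{G(i,j)}$.*

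**Corollary 3.** *Let $\varrho$ be a stationary ergodic random measure on $\mathbb R$ of finite positive intensity, for example a Poisson process of nuclei. There is a deterministic $c>0$, depending also on the law of $\varrho$, such that almost surely, for every $x$, there is $C_x(\varrho)<\infty$ with*

$$\operatorname{dep}(i,j)\le C_x(\varrho)\,e^{-c(y-x)}.$$

*This holds for all $y>x$, all systems with $\rho\le\varrho$ and $\rho=\varrho$ on $[x,y]$, and all $i,j$ with $b_i\le x<y\le b_j$.*

Section 8 shows that Theorem 1(a) is false if (U) is simply dropped. No uniformity as $\beta\to\infty$ is claimed.

**Methods and credit.** The loop representation is that of [JJ, D]. Monotonicity for non-intersecting paths is familiar from Corwin–Hammond and Caputo–Ioffe–Wachtel, and the scaling in Lemma 5 is that of Ferrari–Spohn. Section 4 combines replica swapping, as in van den Berg's disagreement percolation, with a Lyapunov argument in the style of Hairer–Mattingly. The expansion in Section 5 follows Statulevičius's centred moments. Lemma 9 is in the spirit of Dobrushin–Shlosman complete analyticity, but it uses interpolation and needs no transfer operator depending analytically on $\beta$.

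## 2. Ordered loops

### 2.1 One-body potentials

Let $R(x)=\rho((-\infty,x])$. On $\mathcal W$ the pair interaction is linear, so $E=E_0+\sum_lV_l(x_l)$, where

$$V_l'(x)=q_l\big(2R(x)-S_{l-1}-S_l\big)\quad\text{a.e.},\qquad \min_{\mathbb R}V_l=0.$$

Each $V_l$ is convex on $\mathbb R$, and

$$\begin{aligned}V_l'&\ge q^2(2(k-l)+1)&&\text{on }(b_k,\infty)&&\text{if }l\le k,\\ V_l'&\le-q^2&&\text{on }(-\infty,b_k)&&\text{if }l>k.\end{aligned} \tag{2}$$

Put $\delta=q/M$. The closed interval between $b_s$ and $b_k$ has mass at least $q|s-k|$. The closed interval between $x$ and $b_k$ has mass at least $|R(x)-S_k|$. Hence, for regular $k$,

$$|b_s-b_k|\ge\delta|s-k|-1,\qquad |V_l'(x)|\le C(1+|x-b_k|+|l-k|). \tag{3}$$

The setting is invariant under the reflection that replaces $x_l$ by $-x_{N+1-l}$ and $b_k$ by $-b_{N-k}$.

### 2.2 Loop measures

A loop is a continuous function $\gamma:[0,\beta]\to\mathbb R$ with $\gamma(0)=\gamma(\beta)$. Inequalities between loops are pointwise. We write $\int V(\gamma)$ for $\int_0^\beta V(\gamma(t))\,dt$.

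In the quantum case, let $W$ be the image of $(2\pi\beta)^{-1/2}dx\otimes\mathbb P(d\xi)$ under $\gamma=x+\xi$, where $\xi$ is a Brownian bridge from $0$ to $0$ of duration $\beta$. In the classical case, let $W$ be Lebesgue measure on constant loops. In both cases $W$ is translation invariant. For every $a>0$ and every bounded interval $O$ of length at least $a$,

$$\int e^{-a\min_t|\gamma(t)|}\,W(d\gamma)\le C(a),\qquad W(\gamma\subset O)\ge c(a)|O|. \tag{4}$$

The first bound holds because $\min|\gamma|\ge|x|-\|\xi\|_\infty$ and $\|\xi\|_\infty$ has Gaussian tails. For the second, take $x$ in the middle third of $O$ and $\|\xi\|_\infty<a/3$.

For an integer interval $J=[u,v]\subset[1,N]$, define

$$m_l(d\gamma)=1_{\{\gamma\subset\Lambda\}}e^{-\int V_l(\gamma)}W(d\gamma),\qquad Z_J=\int1_{\{\gamma_u<\dots<\gamma_v\}}\prod_{l\in J}m_l(d\gamma_l).$$

Let $\mu_J$ be the corresponding probability measure. Write $Z_l=Z_{\{l\}}$ and $Z_\emptyset=1$.

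In the quantum case, the Feynman–Kac formula gives $Z_J=\operatorname{Tr}e^{-\beta H_J}$, where $H_J=-\frac12\Delta+\sum_{l\in J}V_l$ has Dirichlet conditions on the $|J|$-particle chamber. In both cases:

- $\mathcal Z_N=e^{-\beta E_0}Z_{[1,N]}$;
- the positions have the law of $(\gamma_l(0))_l$ under $\mu_{[1,N]}$;
- $\beta\mapsto Z_J(\beta)$ is the Laplace transform of a positive measure on $[0,\infty)$, and is finite for all $\beta>0$.

### 2.3 Monotonicity

We use the FKG inequality in the following form [KR]. If a probability density $p$ on $\mathbb R^n$ satisfies $p(x\vee y)p(x\wedge y)\ge p(x)p(y)$, then any two bounded increasing functions have nonnegative covariance.

**Lemma 4.** *Let $U_1,\dots,U_n$ be continuous, with $U_l(x)\ge a|x|-a'$ for some $a,a'>0$. Let $f,g$ be loops or infinite constants. Suppose that*

$$1_{\{f<\gamma_1<\dots<\gamma_n<g\}}\prod_le^{-\int U_l(\gamma_l)}W(d\gamma_l)$$

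*is a nonzero measure. After normalization, any two bounded increasing Borel functions have nonnegative covariance.*

*Proof.* Replace the time integrals by Riemann sums on a dyadic grid, and impose the weak ordering inequalities only at grid times. The density of the grid values is a product of one-variable factors, factors $e^{-\mathrm{const}\,(x-x')^2}$, and the indicator of a set closed under $\vee$ and $\wedge$. So FKG applies. With one grid point this proves the classical case.

In the quantum case, apply FKG to bounded continuous increasing functions of the piecewise linear interpolations, and refine the grid. Dominated convergence applies by (4). The limit has weak ordering constraints. These agree almost everywhere with the strict ones, because an equality such as $\min(\gamma_{l+1}-\gamma_l)=0$ holds for only one translate of $\gamma_l$.

Finally, approximate an increasing Borel set from inside, in measure, by a compact set $K$. The set $K^\uparrow$ of configurations lying above some element of $K$ is closed and is contained in the given set. Its indicator is the limit of the continuous increasing functions $(1-t\operatorname{dist}(\cdot,K^\uparrow))_+$ as $t\to\infty$. This proves the inequality for increasing events. Integration over level sets gives the general case. ∎

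In particular, reweighting such a measure by a bounded decreasing function lowers the expectations of increasing functions. Conditioning on an increasing event raises them.

## 3. Confinement

### 3.1 One loop pressed against a wall

For $F\ge q^2$, let $\sigma_F$ be the probability measure proportional to $1_{\{\gamma>0\}}e^{-F\int\gamma}W(d\gamma)$. Set

$$\theta=\frac{\beta_-q^2}{2},\qquad \Gamma(F)=\sup_{\beta\in[\beta_-,\beta_+]}\int e^{\theta\max\gamma}\,d\sigma_F\ \ge1.$$

**Lemma 5.** *$\Gamma(F)$ is finite, and $\Gamma(F)\to1$ as $F\to\infty$.*

*Proof.* In the classical case the integral equals $\beta F/(\beta F-\theta)$.

In the quantum case, the unnormalized integrand is at most $e^{-(\beta F-\theta)x+(\beta F+\theta)\|\xi\|_\infty}$ with $x>0$, and the normalization is bounded below by (4). This proves finiteness.

Now rescale by $\tilde\gamma(s)=F^{1/3}\gamma(F^{-2/3}s)$. This is a loop of the same kind with force $1$ and duration $\tau=\beta F^{2/3}$. Assume $\tau\ge2$. Let $P=\exp(\frac12\partial_x^2-x)$ on $L^2(0,\infty)$, with a Dirichlet condition at $0$. Let $\tilde P(x,y)$ be the Feynman–Kac kernel of $P$ with the extra factor $\exp(\frac14\max_{[0,1]}\tilde\gamma)$ inserted.

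Write a bridge from $x>0$ to $y>0$ as $(1-s)x+sy+\xi(s)$. Its integral is at least $(x+y)/2-\|\xi\|_\infty$, and its maximum is at most $x+y+\|\xi\|_\infty$. Hence

$$0\le P(x,y)\le\tilde P(x,y)\le Ce^{-(x+y)/4}.$$

Both kernels are therefore Hilbert–Schmidt, and

$$\mathbb E\,e^{\frac14\max_{[0,1]}\tilde\gamma}=\frac{\operatorname{Tr}(\tilde PP^{\tau-1})}{\operatorname{Tr}P^\tau}\le\frac{\|\tilde P\|_{HS}\|P\|_{HS}\|P\|^{\tau-2}}{\|P\|^\tau}=:C_0.$$

The constant $C_0$ is universal. The loop law is invariant under rotations of time, so $\mathbb E\,e^{\frac14\max_{[0,\tau]}\tilde\gamma}\le C_0(\tau+1)$. For large $F$, Jensen's inequality gives

$$\Gamma(F)\le\big(C_0(\beta_+F^{2/3}+1)\big)^{4\theta F^{-1/3}},$$

and the right side tends to $1$. ∎

### 3.2 A drift estimate

Work under $\mu_J$ with $J=[u,v]$, and put $\gamma_{u-1}\equiv\lambda_-$. Let $\mathcal F_k$ be generated by the loops with labels at most $k$. Define

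$$Y_k=\max\gamma_k,\qquad w_k=e^{\theta(Y_k-b_k)},\qquad\alpha=e^{\theta\delta/2}>1.$$

**Lemma 6.** *There are constants $C_1,C_2\ge1$ with the following properties. If $k\in J$ is regular and $u-1\le j<k$, then*

$$\mathbb E[w_k\mid\mathcal F_j]\le C_1\big(\alpha^{-(k-j)}w_j+1\big),\qquad\mathbb Ew_k\le2C_1. \tag{5}$$

*If $l\in J$ and $k<l$ is regular, with $k$ not necessarily in $J$, then*

$$\mathbb E\,e^{\theta(b_k-\min\gamma_l)}\le C_2\,\alpha^{-2(l-k)}. \tag{6}$$

*Proof.* **One step.** Suppose $V_l'\ge F\ge q^2$ on $(b,\infty)$. We claim that

$$\mathbb E[e^{\theta Y_l}\mid\mathcal F_{l-1}]\le\Gamma(F)\big(e^{\theta Y_{l-1}}+e^{\theta b}\big). \tag{7}$$

Let $\nu$ be the probability measure proportional to $1_{\{\eta>\gamma_{l-1}\}}e^{-\int V_l(\eta)}W(d\eta)$. The conditional law of $\gamma_l$ is $\nu$ reweighted by the bounded decreasing function

$$\eta\longmapsto1_{\{\eta<\lambda_+\}}\int1_{\{\eta<\gamma_{l+1}<\dots<\gamma_v\}}\prod_{s=l+1}^vm_s(d\gamma_s).$$

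By Lemma 4, it is stochastically dominated by $\nu$. In turn, $\nu$ is dominated by $\nu(\cdot\mid\eta>y)$, where $y=\max(Y_{l-1},b)$.

This last measure is the translate of $\sigma_F$ by $y$, reweighted by $\exp(-\int[V_l(\eta)-F\eta])$. The weight is bounded and decreasing on $\{\eta>y\}$. So the measure is dominated by the translate of $\sigma_F$. The left side of (7) is therefore at most $\Gamma(F)e^{\theta y}$, which proves (7).

**Iteration.** By Lemma 5, choose $n_0\ge1$ with $\Gamma(q^2(2n_0+1))\le\alpha$. Let $k\in J$ be arbitrary. For $j<l\le k$, apply (7) with $b=b_{\min(l+n_0,k)}$. By (2), the factor $\Gamma(F)$ can be replaced by $\alpha$ when $l\le k-n_0$, and by $\Gamma(q^2)$ in the at most $n_0$ remaining steps. Each value $s=\min(l+n_0,k)$ occurs at most $n_0+1$ times and satisfies $s-l\le n_0$. Thus

$$\mathbb E[e^{\theta Y_k}\mid\mathcal F_j]\le C\Big(\alpha^{k-j}e^{\theta Y_j}+\sum_{s=j+1}^k\alpha^{k-s}e^{\theta b_s}\Big). \tag{8}$$

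If $k$ is regular, (3) gives $e^{\theta(b_s-b_k)}\le e^\theta\alpha^{-2(k-s)}$ for $s\le k$. This proves the first part of (5). The second follows by taking $j=u-1$, since $w_{u-1}\le1$.

Finally, take $j=u-1$ in (8), use $Y_{u-1}\le b_{u-1}$, and reflect. The result is

$$\mathbb E\,e^{-\theta\min\gamma_l}\le C\sum_{s=l-1}^v\alpha^{s-l+1}e^{-\theta b_s}.$$

For regular $k<l$, (3) gives $e^{\theta(b_k-b_s)}\le e^\theta\alpha^{-2(s-k)}$ in this sum, and (6) follows. ∎

### 3.3 Making room at a regular index

**Lemma 7.** *For every $K\ge\ell$ there is $c_1(K)\in(0,1]$ such that*

$$\mu_{[k+1,v]}(\gamma_{k+1}>y)\ge c_1(K) \tag{9}$$

*whenever $k<v$ is regular, $|y-b_k|\le K$ and $(y,y+\ell)\subset\Lambda$. Moreover, with $c_0=c_1(\ell)^2$,*

$$c_0\le\frac{Z_{[u,v]}}{Z_{[u,k]}Z_{[k+1,v]}}\le1\qquad\text{if }u\le k<v\text{ and }k\text{ is regular}. \tag{10}$$

*Proof.* Choose $n\ge1$ with $C_2\alpha^{-2(n+1)}e^{\theta(K+\ell)}\le\frac12$. If $v>k+n$, then (6) and Markov's inequality show that $g:=\gamma_{k+n+1}>y+\ell$ with probability at least $\frac12$. Condition on such a $g$. If $v\le k+n$, replace $n$ by $v-k$ and put $g=\lambda_+$.

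The loops $\gamma_{k+1},\dots,\gamma_{k+n}$ now have a law as in Lemma 4, with floor $\lambda_-$ and ceiling $g\ge y+\ell$. Conditioning further on the decreasing event $\{\gamma_{k+n}<y+\ell\}$ can only lower the probability of $\{\gamma_{k+1}>y\}$.

Divide $(y,y+\ell)$ into consecutive open intervals $O_{k+1},\dots,O_{k+n}$ of length $\ell/n$. Restrict the numerator of that conditional probability to $\gamma_l\subset O_l$. Drop the ordering and the floor in its denominator. This gives the lower bound

$$\prod_{l=k+1}^{k+n}\frac{\int1_{\{\gamma\subset O_l\}}e^{-\int[V_l(\gamma)-V_l(y)]}\,dW}{\int1_{\{\gamma<y+\ell\}}e^{-\int[V_l(\gamma)-V_l(y)]}\,dW}.$$

By (3), $|V_l-V_l(y)|\le C(K)$ on $[b_k-K,b_k+K+\ell]$. Together with (2), this gives

$$V_l(x)-V_l(y)\ge q^2|x-y|-C(K)\qquad(x<y+\ell).$$

By (4), every numerator is bounded below and every denominator is bounded above. This proves (9).

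The ratio in (10) is the probability that $\gamma_k<\gamma_{k+1}$ under $\mu_{[u,k]}\otimes\mu_{[k+1,v]}$. Choose $y$ with $|y-b_k|\le\ell$ and $(y-\ell,y+\ell)\subset\Lambda$. By (9) and its reflection, $\gamma_k<y<\gamma_{k+1}$ has probability at least $c_0$. ∎

## 4. Mixing: proof of Theorem 2

We prove a stronger statement, for whole loops and all subsystems.

**Proposition 8.** *Under $\mu_J$, for $i<j$ in $J$, the joint law of $(\gamma_l)_{l\le i}$ and $(\gamma_l)_{l\ge j}$ is within $C\kappa^{G(i,j)}$ in total variation of the product of their laws.*

*Proof.* Let $\gamma,\gamma'$ be independent samples from $\mu_J$. Call $k$ a *cut* if

$$\gamma_k\vee\gamma_k'<\gamma_{k+1}\wedge\gamma_{k+1}'.$$

Consider the event that the first cut in $[i,j-1]$ is $k$. Exchanging $(\gamma_l)_{l>k}$ with $(\gamma'_l)_{l>k}$ preserves this event, both ordering constraints, and the reference measure $\prod_lm_l\otimes m_l$. So on the event that a cut exists, $(\gamma_{\le i},\gamma_{\ge j})$ and $(\gamma_{\le i},\gamma'_{\ge j})$ have the same distribution. It remains to bound the probability that $[i,j-1]$ contains no cut.

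Choose $K\ge\ell$ with $D:=e^{\theta K}\ge8C_1$, and $n_1\ge1$ with $C_1\alpha^{-n_1}\le\frac14$. Put $p=c_1(K)^2$ and $\varepsilon=p/(4C_1)$.

Among the regular $k\in[i,j-1]$, discard those with $N-k<(K+\ell+1)/\delta$. By (3), the others satisfy $b_k+K+\ell\le b_N\le\lambda_+$. Keeping every $n_1$-th of them gives indices $k_1<\dots<k_m$, spaced at least $n_1$ apart, with $m\ge G(i,j)/n_1-C$. We may assume $m\ge1$.

Let $\mathcal G_t$ be generated by both samples up to label $k_t$, and put $\bar w_t=w_{k_t}+w'_{k_t}$. By (5),

$$\mathbb E[\bar w_{t+1}\mid\mathcal G_t]\le\tfrac14\bar w_t+2C_1,\qquad\mathbb E\bar w_1\le4C_1.$$

Write $k=k_t$. If $\bar w_t\le D$, then $\gamma_k,\gamma_k'\le y:=b_k+K$. Given $\mathcal G_t$, the remaining loops of the two samples are independent, each with law $\mu_{[k+1,v]}$ conditioned to lie above its own $k$-th loop. By (9), both $(k+1)$-th loops lie above $y$ with conditional probability at least $p$. In that case $k$ is a cut.

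Set $\Psi_t=1+\varepsilon\bar w_t$. We obtain

$$\mathbb E\big[1_{\{k_t\text{ is not a cut}\}}\Psi_{t+1}\mid\mathcal G_t\big]\le1-p\,1_{\{\bar w_t\le D\}}+\tfrac14\varepsilon\bar w_t+2\varepsilon C_1.$$

There are two cases.

- If $\bar w_t\le D$, the right side equals $1-\frac p2+\frac14\varepsilon\bar w_t\le(1-\frac p2)\Psi_t$.
- If $\bar w_t>D$, it is at most $1+\frac12\varepsilon\bar w_t\le\frac{1+\varepsilon D/2}{1+\varepsilon D}\Psi_t$.

In both cases it is at most $\kappa_0\Psi_t$ for a constant $\kappa_0<1$. The event that $k_t$ is a cut belongs to $\mathcal G_{t+1}$, so iteration gives

$$\mathbb P(\text{no cut in }[i,j-1])\le\kappa_0^{m-1}\,\mathbb E\Psi_1\le2\kappa_0^{m-1}\le C\kappa^{G(i,j)}.\qquad∎$$

## 5. Proof of Theorem 1(a)

In Sections 5–7 we assume (U). Then (10) holds for every $k$, and $G(i,j)=j-i$.

### 5.1 One-particle partition functions

Let $d_i$ be the length of the interval $\{x\in\Lambda:V_i(x)\le1\}$. We claim that

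$$c\le d_i\le b_i-b_{i-1}+2/q^2,\qquad c\,d_i\le Z_i\le C\,d_i. \tag{11}$$

By (2), $V_i$ has a minimizer $a_i\in[b_{i-1},b_i]\subset\overline\Lambda$, and the upper bound on $d_i$ holds. Since $V_i''=2q_i\rho$, (U) gives $|V_i'(x)|\le2QM(1+|x-a_i|)$. Hence $d_i\ge c$, and then $Z_i\ge c\,d_i$ by (4).

For the last bound, Jensen's inequality gives $\int V_i(\gamma)\ge\beta V_i(\bar\gamma)$, where $\bar\gamma$ is the time average. The image of $W$ under $\gamma\mapsto\bar\gamma$ is a bounded multiple of Lebesgue measure, so $Z_i\le C\int_\Lambda e^{-\beta V_i}$. By convexity and dilation about $a_i$, we have $|\{x\in\Lambda:V_i\le t\}|\le t\,d_i$ for $t\ge1$. Thus $Z_i\le C\,d_i$.

### 5.2 A uniform rank-one approximation

Replace $m_i$ by $\hat m_i=m_i\,Z_{[1,i-1]}/Z_{[1,i]}$. The new partition functions satisfy $\hat Z_{[1,N]}=1$ and, by (10), $1\le\hat Z_J\le1/c_0$ for all $J$. For $0\le i<j\le N+1$, define

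$$T_{ij}(\gamma,\eta)=\int1_{\{\gamma<\gamma_{i+1}<\dots<\gamma_{j-1}<\eta\}}\prod_{i<l<j}\hat m_l(d\gamma_l).$$

Put $\phi_j=T_{0j}(-\infty,\cdot)$ and $\psi_i=T_{i,N+1}(\cdot,+\infty)$. All these functions are bounded by $1/c_0$. Under $\mu_{[1,N]}$, the density of $(\gamma_i)_{i\in I}$ with respect to $\bigotimes_{i\in I}\hat m_i$ is the pointwise product

$$P_I=\phi_{i_1}T_{i_1i_2}\cdots T_{i_{k-1}i_k}\psi_{i_k}.$$

We claim that, for $1\le i<j\le N$,

$$\Delta_{ij}(\gamma,\eta):=T_{ij}(\gamma,\eta)-\psi_i(\gamma)\phi_j(\eta)\quad\text{satisfies}\quad\|\Delta_{ij}\|_\infty\le C\kappa^{j-i}. \tag{12}$$

This is immediate for $j-i\le2$. Otherwise, apply Proposition 8 under $\mu_{[i+1,j-1]}$ to the events $\{\gamma<\gamma_{i+1}\}$ and $\{\gamma_{j-1}<\eta\}$. It shows that $T_{ij}$ is uniformly within $C\kappa^{j-i}$ of a bounded function of $\gamma$ times a bounded function of $\eta$. Hence

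$$|T_{ij}(\gamma,\eta)T_{ij}(\gamma',\eta')-T_{ij}(\gamma,\eta')T_{ij}(\gamma',\eta)|\le C\kappa^{j-i}.$$

Integrate against $\phi_i(\gamma')\psi_j(\eta')\,\hat m_i(d\gamma')\hat m_j(d\eta')$, which has bounded mass. The first product becomes $T_{ij}(\gamma,\eta)\hat Z_{[1,N]}$, and the second becomes $\psi_i(\gamma)\phi_j(\eta)$. This proves (12).

### 5.3 Expansion

For $A=\{j_1<\dots<j_s\}$, put

$$\omega_A=\phi_{j_1}\Delta_{j_1j_2}\cdots\Delta_{j_{s-1}j_s}\psi_{j_s}.$$

In particular, $\omega_{\{j\}}=P_{\{j\}}$. Substituting $T_{ij}=\psi_i\phi_j+\Delta_{ij}$ into $P_I$ gives

$$P_I=\sum_{A_1<\dots<A_n}\omega_{A_1}\cdots\omega_{A_n},\qquad|\omega_A|\le C^{|A|}\kappa^{\max A-\min A}. \tag{13}$$

The sum runs over the $2^{k-1}$ ways to split $I$ into consecutive blocks. The splitting into singletons contributes $\prod_iP_{\{i\}}$. Therefore

$$\Big|P_I-\prod_{i\in I}P_{\{i\}}\Big|\le C^k\kappa^{\min_a(i_{a+1}-i_a)}.$$

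Define $P_I^T$ by (1) and insert (13). The result is a polynomial in the $\omega_A$, with monomials indexed by set partitions of $I$. The absolute values of its coefficients sum to at most $2^kk^k$, since $I$ has at most $k^k$ ordered partitions.

Fix $a<k$, and say that $A$ *crosses* if it meets both $I_-=\{i_1,\dots,i_a\}$ and $I_+=I\setminus I_-$. Treat the $\omega_A$ as indeterminates and set the crossing ones to zero. Then (13) gives $P_A=P_{A\cap I_-}P_{A\cap I_+}$ for all $A\subset I$, where $P_\emptyset=1$. Now $P_I^T$ is the coefficient of $\prod_{i\in I}t_i$ in the formal series

$$\log\sum_{A\subset I}P_A\prod_{i\in A}t_i.$$

The sum factorizes between $I_-$ and $I_+$, so this coefficient vanishes.

Consequently, every monomial that occurs in $P_I^T$ contains a crossing block for each $a<k$. The diameters of its blocks therefore add up to at least $i_k-i_1$. Hence

$$|P_I^T|\le C^kk!\,\kappa^{i_k-i_1}.$$

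To pass to positions, integrate each loop against $\hat m_i$ with $\gamma_i(0)=x_i$ fixed. This operation respects products over disjoint blocks. It multiplies the bounds above by $\prod_ig_i(x_i)$, where $g_i$ is the density of $\gamma(0)$ under $\hat m_i$. We have $\|g_i\|_1=\hat Z_i\le C$. Since $V_i\ge0$, (11) also gives $\|g_i\|_\infty\le C\hat Z_i/Z_i\le C$. This proves (a). ∎

## 6. Proof of Theorem 1(b)

For $J=[u,v]$ with $|J|\ge2$, write $J^-=[u,v-1]$, $J^+=[u+1,v]$ and $J^\circ=[u+1,v-1]$. The next lemma turns clustering at real parameters into the absence of complex zeros.

**Lemma 9.** *Let $\zeta_J$, indexed by the integer intervals $J\subset[1,N]$, be holomorphic near the closed unit disc, with $\zeta_\emptyset\equiv1$ and $\zeta_J(0)=1$. Put $D_J=\zeta_J\zeta_{J^\circ}-\zeta_{J^-}\zeta_{J^+}$. Suppose that, for some $A,\varepsilon>0$ and $B\ge2$:*

1. *$|\zeta_J(z)|\le e^{A|J||z|}$ for $|z|\le1$;*
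2. *$|D_J(t)|\le Be^{-16\varepsilon|J|}\,|\zeta_{J^-}(t)\zeta_{J^+}(t)|$ for $t\in[-1,1]$ and $|J|\ge2$.*

*Then there is $r=r(A,B,\varepsilon)>0$ such that, on $|z|\le r$, every $\zeta_J$ is nonzero and $|\log\zeta_J|\le\varepsilon|J|$. Here the logarithm is the branch vanishing at $0$.*

*Proof.* Let $s=\min(1,\varepsilon/A)$ and $n=|J|\ge2$. The hypotheses give

$$|D_J|\le Be^{2\varepsilon n}\ \text{ on }|z|\le s,\qquad|D_J|\le Be^{2\varepsilon n-16\varepsilon n}\ \text{ on }[-s,s].$$

In the upper half-disc of radius $s$, the harmonic measure of the diameter is

$$h(z)=1-\frac2\pi\arg\frac{s+z}{s-z}.$$

It is at least $\frac12$ for $|z|\le s/3$. The maximum principle for the subharmonic function $\log|D_J|$ (the two-constants theorem) gives $|D_J(z)|\le Be^{2\varepsilon n-16\varepsilon nh(z)}$. The same argument applies in the lower half-disc. Thus $|D_J|\le Be^{-6\varepsilon n}$ on $|z|\le s/3$. Since $D_J(0)=0$, the Schwarz lemma gives

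$$|D_J(z)|\le\frac{3B}{s}|z|\,e^{-6\varepsilon n}\qquad(|z|\le s/3). \tag{14}$$

For singletons, the Schwarz lemma gives $|\zeta_J(z)-1|\le(1+e^A)|z|$.

Let $B'=\max(3B/s,(1+e^A)e^{4\varepsilon})$. Choose $r\le s/3$ such that

$$B'r\le\tfrac12,\qquad 2B'r\sum_{m\ge1}e^{-4\varepsilon m}\le\varepsilon.$$

We prove the conclusion by induction on $n=|J|\ge1$. Assume it for all shorter intervals. For nonempty intervals $L\subset J$, define on $|z|\le r$

$$X_L=\zeta_L\quad(|L|=1),\qquad X_L=\frac{\zeta_L\zeta_{L^\circ}}{\zeta_{L^-}\zeta_{L^+}}=1+\frac{D_L}{\zeta_{L^-}\zeta_{L^+}}\quad(|L|\ge2).$$

By the induction hypothesis, $|\zeta_{L^-}\zeta_{L^+}|\ge e^{-2\varepsilon|L|}$. So (14) and the singleton bound give

$$|X_L-1|\le B're^{-4\varepsilon|L|}\le\tfrac12.$$

Every proper subinterval of $J$ lies in $J^-$ or $J^+$, and it lies in both exactly when it lies in $J^\circ$. It follows inductively that $\zeta_J=\prod_{\emptyset\ne L\subset J}X_L$. Hence $\zeta_J\ne0$. There are at most $n$ subintervals of each length, so

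$$|\log\zeta_J|\le n\sum_{m\ge1}2B're^{-4\varepsilon m}\le\varepsilon n.\qquad∎$$

We now apply the lemma, using the previous sections on the larger range $[\beta_-/2,2\beta_+]$. Fix $\beta_0\in[\beta_-,\beta_+]$ and put

$$\zeta_J(z)=\frac{Z_J(\beta_0(1+z/2))}{Z_J(\beta_0)}.$$

**Hypothesis 1.** As a Laplace transform of a positive measure, $Z_J$ is holomorphic for $\operatorname{Re}\beta>0$, is log-convex for real $\beta$, and satisfies $|Z_J(\beta)|\le Z_J(\operatorname{Re}\beta)$. For real $\beta$ in our range, (10) and (11) give

$$\Big|\log Z_J(\beta)-\sum_{i\in J}\log d_i\Big|\le C|J|. \tag{15}$$

The $d_i$ do not depend on $\beta$, so $\log\zeta_J(\pm1)\le A|J|$ for a constant $A$. Convexity gives $\log\zeta_J(t)\le A|J||t|$ on $[-1,1]$, and hypothesis 1 follows.

**Hypothesis 2.** For real $\beta$, consider

$$\chi_J=\frac{Z_JZ_{J^\circ}}{Z_{J^-}Z_{J^+}}=\frac{Z_J}{Z_uZ_{J^+}}\Big/\frac{Z_{J^-}}{Z_uZ_{J^\circ}}.$$

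By (10), $c_0\le\chi_J\le1/c_0$. For $|J|\ge4$, define the $[0,1]$-valued functions

$$f=\frac{m_u(\{\eta:\eta<\gamma_{u+1}\})}{Z_u},\qquad g=\frac{m_v(\{\eta:\eta>\gamma_{v-1}\})}{Z_v}.$$

Under $\mu_{J^\circ}$ we have $\chi_J=\mathbb E[fg]/(\mathbb Ef\,\mathbb Eg)$, and $\mathbb Ef,\mathbb Eg\ge c_0$ by (10). Proposition 8 gives $|\chi_J-1|\le C\kappa^{|J|}$. After enlarging $C$, this also holds for $|J|=2,3$. Therefore

$$\left|\frac{D_J(t)}{\zeta_{J^-}(t)\zeta_{J^+}(t)}\right|=\left|\frac{\chi_J(\beta_0(1+t/2))}{\chi_J(\beta_0)}-1\right|\le C\kappa^{|J|},$$

which is hypothesis 2.

**Conclusion.** All constants are uniform in $\beta_0$. By Lemma 9 and (15), $Z_{[1,N]}$ has no zeros in a fixed complex neighbourhood $\Omega=\{\beta:\operatorname{dist}(\beta,[\beta_-,\beta_+])<r\}$, where we take $r\le\beta_-/2$. On $\Omega$,

$$\Big|\beta f_N(\beta)-\frac{\beta E_0}{N}+\frac1N\sum_i\log d_i\Big|\le C. \tag{16}$$

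By (11) and concavity of the logarithm,

$$-C\le\frac1N\sum_i\log d_i\le\log\Big(\frac dN+\frac2{q^2}\Big).$$

Cauchy's estimates for $f_N-E_0/N$ now give the derivative bounds.

By (16), $\beta f_N$ is an affine function plus a uniformly bounded holomorphic function. Suppose $f_N$ converges on an open interval, and choose $[\beta_-,\beta_+]$ to contain a nondegenerate part of it. Convergence at two points bounds the affine functions. Vitali's theorem then gives convergence on $\Omega$ to a holomorphic function. Since $[\beta_-,\beta_+]$ can be enlarged arbitrarily, (b) follows. ∎

## 7. Proof of Theorem 1(c)

For complex $|z|\le1$, put $M_0=1$ and $M_n(z)=\mathbb E\exp(z\sum_{i\le n}h_i(x_i))$. Expand the product $\prod_{i\le n}(1+(e^{zh_i}-1))$ and apply (13) to each term. Separating the block that contains $n$, if there is one, gives

$$M_n=M_{n-1}+\sum_{u=1}^nM_{u-1}\,a_{u,n},$$

where

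$$a_{u,n}=\sum_{A:\ \min A=u,\ \max A=n}\ \int\omega_A\prod_{i\in A}\big(e^{zh_i(\gamma_i(0))}-1\big)\,\hat m_i(d\gamma_i).$$

By (13), $|a_{u,n}|\le C|z|\,\big(\kappa(1+C|z|)\big)^{n-u}$.

Fix $\varepsilon\in(0,\frac12)$ with $\kappa(1+\varepsilon)<1-\varepsilon$. Suppose that $C|z|\le\varepsilon$ and $|M_m/M_{m-1}-1|\le\varepsilon$ for all $m<n$. Then

$$\Big|\frac{M_n}{M_{n-1}}-1\Big|\le C|z|\sum_{s\ge0}\Big(\frac{\kappa(1+\varepsilon)}{1-\varepsilon}\Big)^s.$$

This is at most $\varepsilon$ on a fixed disc $|z|\le r$. By induction, $\log M_N$ is holomorphic on that disc and bounded by $N$.

Let $\varphi$ be the characteristic function of $(\Sigma-\mathbb E\Sigma)/\sigma$. Cauchy's estimates give $\sigma^2\le CN$ and

$$|\log\varphi(t)+t^2/2|\le CN|t|^3/\sigma^3\qquad(|t|\le r\sigma/2).$$

Take $T=c\sigma^3/N$ with $c$ small, so that $T\le r\sigma/2$. For $|t|\le T$ we get

$$|\varphi(t)-e^{-t^2/2}|\le CN\sigma^{-3}|t|^3e^{-t^2/4}.$$

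Esseen's smoothing inequality bounds the Kolmogorov distance by

$$\frac1\pi\int_{-T}^T\frac{|\varphi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac CT\le\frac{CN}{\sigma^3}.\qquad∎$$

## 8. Unbounded backgrounds

### Proof of Corollary 3

Let $\bar\varrho$ be the intensity of $\varrho$, and put

$$\varrho^*(t)=\sup_{s\ge0}\frac{\varrho([t-s,t+s])}{1+s},\qquad \Theta(t)=\Big(1+\frac{\varrho([t,t+1])}{q}\Big)1_{\{\varrho^*(t)>M/2\}}.$$

The ergodic theorem gives $\varrho^*(0)<\infty$ almost surely. By dominated convergence, we can fix a deterministic $M$ with $\mathbb E\Theta(0)\le\bar\varrho/(4Q)$.

Every $k$ with $R(x)<S_k<\rho((-\infty,y))$ satisfies $x<b_k<y$, and hence $i<k<j$. There are at least $\varrho((x,y))/Q-1$ such indices.

If such a $k$ is not regular, then $\varrho^*(t)>M/2$ for all $t\in[b_k-1,b_k]$. Otherwise we would have $\rho([b_k-s,b_k+s])\le\frac M2(2+s)\le M(1+s)$ for all $s\ge0$. Also, at most $1+\varrho([t,t+1])/q$ indices have $b_k\in[t,t+1]$. Integrating over $t$ gives

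$$G(i,j)\ge\frac{\varrho((x,y))}{Q}-1-\int_{x-1}^y\Theta(t)\,dt.$$

By Birkhoff's theorem, almost surely, for every $x$, the right side is at least $\bar\varrho(y-x)/(2Q)-C_x(\varrho)$ for all $y>x$. Theorem 2 completes the proof. ∎

### Hypothesis (U) cannot simply be dropped

Take the classical model with $\Lambda=(0,\infty)$, $q_i=1$, $\beta=1$ and $\rho=N\delta_0$. With $x_0=0$,

$$\sum_iV_i(x_i)=\sum_i(2(N-i)+1)x_i=\sum_l(N-l+1)^2(x_l-x_{l-1}).$$

The gaps are therefore independent exponential variables. Thus $x_{N-n}=\sum_{m=n+1}^Nm^{-2}e_m$, with independent standard exponentials $e_m$. For $1\le n<N$,

$$\operatorname{Cov}(x_{N-n},x_N)=\sum_{m=n+1}^Nm^{-4}\ge(n+1)^{-4}.$$

The fourth moments of the positions are bounded uniformly in $N$. By Cauchy–Schwarz, the covariance is at most $C\|p^T_{\{N-n,N\}}\|_1^{1/2}$. Hence

$$\|p^T_{\{N-n,N\}}\|_1\ge c\,(n+1)^{-8}.$$

So Theorem 1(a) fails without (U), and $G(i,j)$ cannot be replaced by $j-i$ in Theorem 2.
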